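\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\curv}{\operatorname{curv}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\fact}[1]{\smallskip\noindent$\bullet$ \emph{#1.}}

\begin{document}

\title{The Boundary of a Leaf Space via the Gauss Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Grove, Moreno and Petersen that the boundary of the leaf space of a closed singular Riemannian foliation inherits every lower curvature bound of the leaf space. Locally, the boundary is a limit of convex level sets that are themselves leaf spaces, and for these the bound follows from the Gauss equation.
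\end{abstract}

\maketitle

The boundary conjecture of Burago, Gromov and Perelman \cite[13.4]{BGP} says that a lower curvature bound passes from an Alexandrov space to its boundary, when distances are measured along the boundary.

Alexander, Kapovitch and Petrunin \cite{AKP} proved it for convex subsets of Riemannian manifolds. Grove, Moreno and Petersen \cite{GMP} proved it for orbit spaces and for leaf spaces of \emph{singular Riemannian foliations} (SRF). The purpose of this note is to give a simpler proof of their theorem.

\begin{main}[Grove--Moreno--Petersen]
Let $\F$ be a SRF with closed leaves on a closed Riemannian manifold $M$, and let $X=M/\F$. If $\curv X\ge\kappa$, then each component of $\partial X$, with its induced length metric, is an Alexandrov space with $\curv\ge\kappa$.
\end{main}

Note that $\kappa$ need not be a lower curvature bound for $M$.

The proof in \cite{GMP} is an induction on dimension. It first establishes a rigidity theorem for spherical lenses, using the Hang--Wang theorem and orbifold structures on leaf spaces. It then shows that the regular part of $\partial X$ is convex, and concludes with Petrunin's gluing and globalization theorems. Lens rigidity was later extended to all Alexandrov spaces in \cite{GP}. Recently Lebedeva proved the conjecture for convex bodies in noncollapsed limits of manifolds \cite{L1}, and then in general \cite{L2}, by induction and a delicate second variation estimate for broken geodesics. See \cite{L2} for further history, including an extension of Theorem A to submetries by Grove and Petersen.

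None of these results is used here, and we do not reprove lens rigidity. Our argument has no induction, and it never examines the strata or the tangent cones of $\partial X$. It rests on the following statement, in which a function on an open subset of $X$ is called \emph{smooth} if its lift to $M$ is smooth.

\begin{main}
Let $X=M/\F$ be as above and $p\in\partial X$. For all small $r>0$, the set $\Omega=B(p,r)-\partial X$ is convex and carries a smooth concave function $H$ with compact superlevel sets.
\end{main}

The regular level sets of $H$ lift to smooth hypersurfaces of $M$, so they are again leaf spaces. They may be singular, but this is harmless. A curvature bound for a leaf space can be checked on its principal part, and there the Gauss equation applies. Letting the level tend to $-\infty$ gives Theorem A.

The scheme of making a function strictly concave, smoothing it, applying the Gauss equation and passing to a limit is that of \cite{AKP}. The smoothing there is by Greene--Wu convolution, which need not respect the leaves of a SRF. We patch local support functions instead, by Richberg's method \cite{Ri} (see also \cite{GW} and \cite[I.5.E]{De}). Local concave supports are also the tool used in \cite{L1} to lift convex bodies to approximating manifolds. The new ingredient here is Lemma \ref{support}, which produces supports that are both smooth and constant on leaves.

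\smallskip

Our general references are \cite{Pet} for Riemannian geometry, \cite{BGP,Pe1} for Alexandrov geometry, and \cite{Mo,Ra,KL} for foliations and their quotients.

\section{Preliminaries}

This section lists the standard facts that we need. Throughout, $M$, $\F$ and $X$ are as in Theorem A, and $P\colon M\to X$ is the projection. Thus the leaves are equidistant closed submanifolds, and their tangent spaces are spanned by smooth vector fields that are everywhere tangent to leaves. Vectors normal to a leaf are called \emph{horizontal}. After scaling, we assume $|\kappa|\le1$.

A complete length space has $\curv\ge\kappa$ if every point has a neighborhood in which all quadruples satisfy
\begin{equation}\label{quad}
\tilde\angle_\kappa\, x_1x_0x_2+\tilde\angle_\kappa\, x_2x_0x_3+\tilde\angle_\kappa\, x_3x_0x_1\le2\pi .
\end{equation}
The inequality then holds globally, whenever the comparison angles are defined \cite{BGP}.

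We identify functions on $X$ with their lifts to $M$, and write $d_x=\dist(x,\cdot)$. An inequality $u''\le w$ is meant in the barrier sense along all unit speed shortest paths in the domain of $u$. A set is \emph{convex} if it contains all shortest paths between its points.

\medskip

We use three facts about foliations; see \cite{Mo,Ra,KL}.

\fact{Lifts} The map $P$ is a submetry. A rectifiable curve in $X$ lifts to a curve of the same length, starting at any point over its initial point. Shortest paths lift in this way to horizontal geodesics.

\fact{Tubes} Identify a thin tube around a leaf $L$ with a disc bundle in the normal bundle $\nu L$, via the exponential map. Then $|v|=\dist(v,L)$, and the homotheties $v\mapsto tv$, $0<t\le1$, take leaves to leaves. The bundle projection restricts on each leaf in the tube to a surjective submersion onto $L$.

\fact{Principal part} The principal leaves are those near which $\F$ is given by a submersion. They form an open set $M_0\subset M$ of full measure. Its image $X_0$ is a smooth Riemannian manifold, dense and convex in $X$, and $P\colon M_0\to X_0$ is a Riemannian submersion.

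\medskip

We also use three facts that hold in any compact Alexandrov space with $\curv\ge-1$.

\fact{Boundary} The set $X-\partial X$ is open, dense and convex. The length metric of $\partial X$ is locally bi-Lipschitz to the restricted metric \cite[4.1]{Pe1}. In particular, the components of $\partial X$ are compact geodesic spaces of finite dimension.

\fact{Concavity} The function $\rho=\dist(\cdot,\partial X)$ satisfies $(\sinh\rho)''\le\sinh\rho$ on $X-\partial X$. This is due to Perelman and Alexander--Bishop; see \cite[3.3.1]{Pe1}.

\fact{Retraction} Let $H$ be a locally Lipschitz concave function with compact superlevel sets on an open convex set $\Omega\subset X-\partial X$. For $c<\max H$ there is a $1$-Lipschitz retraction $R_c\colon\Omega\to\{H\ge c\}$ that maps $\{H<c\}$ into $\{H=c\}$.

\smallskip

The last map is Sharafutdinov's retraction. It is obtained by following the gradient flow of $\min\{H,c\}$, which is $1$-Lipschitz \cite[\S2]{Pe1}. The flow stops in finite time, since $|\nabla H|\ge(\max H-c)/\diam\Omega$ on $\{H<c\}$.

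\medskip

The facts about foliations have two immediate consequences.

\begin{lem}\label{open}
Let $h$ be smooth near $x\in X$. If $\Hess h(v,v)<\lambda$ for all unit normal vectors $v$ of the leaf $P^{-1}(x)$, then $h''\le\lambda$ near $x$.
\end{lem}

\begin{proof}
The horizontal unit vectors are those annihilating a family of smooth vector fields, so they form a compact set. Hence the inequality for $\Hess h$ persists for horizontal unit vectors near the leaf. Now lift shortest paths to horizontal geodesics.
\end{proof}

\begin{lem}\label{principal}
A leaf space $Y$ has $\curv Y\ge\kappa$ if its principal part $Y_0$ has sectional curvature $\ge\kappa$.
\end{lem}

\begin{proof}
The proof of Toponogov's theorem by Hessian comparison \cite{Pet} uses the metric only near shortest paths from a vertex of a triangle to points of the opposite side. Since $Y_0$ is convex, it applies to all small triangles with vertices in $Y_0$. This gives \eqref{quad} for all quadruples in $Y_0$ of diameter less than $1$, and by density for all such quadruples in $Y$.
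\end{proof}

\section{Smooth concave exhaustions}

In this section we prove Theorem B. Fix $p\in\partial X$. By Lemma \ref{open}, applied to $-d_p^2$, for all small $r\in(0,1/3)$ the function $d_p^2$ is smooth and satisfies $(d_p^2)''\ge1$ on $B(p,2r)$. Hence $B(p,r)$ is convex, and so is $\Omega=B(p,r)-\partial X$. On $\Omega$ consider
\[
f=\log\sinh\rho+\log(r^2-d_p^2).
\]
This function is continuous and has compact superlevel sets. From $(\log u)''\le u''/u$ we get
\[
f''\le1-r^{-2}\le-4 .
\]
The lift of $\rho$ is the distance in $M$ to the closed set $P^{-1}(\partial X)$. By the first variation formula, its one-sided directional derivative at $q\in P^{-1}(\Omega)$ is a minimum of linear functions on $T_qM$. Therefore the one-sided directional derivative $Df(v)$ is concave and positively homogeneous in $v\in T_qM$.

We first support $f$ from above by smooth functions.

\begin{lem}\label{support}
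Near any $x\in\Omega$ there is a smooth concave function $h$ with $h(x)=f(x)$ and $h\ge f+d_x^2$.
\end{lem}

\begin{proof}
Work in a thin tube around $L=P^{-1}(x)$, viewed as a subset of $\nu L$. The segments $t\mapsto tv$ project to shortest paths, so
\[
f(v)\le f(x)+Df(v)-2|v|^2 .
\]
It suffices to find a smooth function $\ell\ge Df$ on the tube that is linear on each fiber and constant on each leaf. Indeed, $h(v)=f(x)+\ell(v)-|v|^2$ then satisfies $h\ge f+|v|^2$. Its second derivative along unit speed normal geodesics from $L$ is $-2$, so it is concave near $x$ by Lemma \ref{open}.

Since homotheties take leaves to leaves, the function
\[
Df(v)=\lim_{t\to0^+}\frac{f(tv)-f(x)}{t}
\]
is constant on leaves. Every leaf in the tube meets every fiber, so the maximum $m$ of $Df$ on the unit sphere of $\nu_qL$ is independent of $q\in L$. If $m\le0$, take $\ell=0$.

Suppose $m>0$, and let $e\in\nu_qL$ be a unit vector with $Df(e)=m$. For $v\in\nu_qL$ and $t\ge0$, concavity and homogeneity give
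\[
m+t\,Df(v)\le Df(e+tv)\le m\,|e+tv| .
\]
Differentiating at $t=0$, we obtain $Df(v)\le m\langle e,v\rangle$. In particular the maximizer $e=e(q)$ is unique. Define $\ell(v)=m\langle e(q),v\rangle$ for $v\in\nu_qL$.

To see that $\ell$ is smooth, fix a small $a>0$ and put
\[
L'=\{a\,e(q): q\in L\}=\{v: |v|=a,\ Df(v)=am\}.
\]
This set is a union of leaves and meets each fiber exactly once, so it is a single leaf. The projection $L'\to L$ is then a bijective submersion, hence a diffeomorphism. Thus $e$ and $\ell$ are smooth.

Finally, a shortest path from $q\in L$ to $L'$ has length $a=\dist(L,L')$, so it is normal to $L$. Its direction must therefore be $e(q)$. The first variation formula gives
\[
\langle e(q),v\rangle=\lim_{t\to0^+}\frac{a-\dist(tv,L')}{t},\qquad v\in\nu_qL,
\]
and the right hand side is constant on leaves.
\end{proof}

The function $H$ will be a mollified minimum of these supports.

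\begin{proof}[Proof of Theorem B]
For each $x\in\Omega$ choose a ball $B_x=B(x,s_x)\subset\Omega$ on which $|f-f(x)|<1$ and on which Lemma \ref{support} provides a function $h_x$. Then
\[
V_x=\{z\in B_x: h_x(z)-s_x^2/3<f(z)\}
\]
is an open neighborhood of $x$. Cover each compact set $\{k\le f\le k+1\}$, $k\in\Z$, by finitely many $V_x$ with $x$ in that set. This yields points $x_i$, with data $s_i,B_i,V_i,h_i$, such that the $V_i$ cover $\Omega$ and the $B_i$ form a locally finite family.

For parameters $t_i\in I_i=[s_i^2/3,\,2s_i^2/3]$, set
\[
H_t(z)=\min\{h_i(z)-t_i : z\in B_i\}.
\]
Since the $V_i$ cover $\Omega$, we have $H_t<f$. On the other hand, $h_i-t_i>f$ wherever $d_{x_i}^2>2s_i^2/3$, so there the $i$th term does not affect the minimum. Consequently each $z_0\in\Omega$ has a neighborhood on which, for all $t$,
\[
H_t=\min_{i\in J}\,(h_i-t_i),\qquad J=\{i: z_0\in B_i\}.
\]

Choose smooth probability densities $\theta_i$ supported in $I_i$, and let $H$ be the average of $H_t$ over $t$. Near $z_0$ this means
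\[
H=\int\min_{i\in J}\,(h_i-t_i)\prod_{i\in J}\theta_i(t_i)\,dt_i .
\]
This is an average of concave functions, so $H$ is concave. It is also the composition of $(h_i)_{i\in J}$ with a mollification of $\min\colon\R^J\to\R$, so $H$ is smooth. Its superlevel sets are compact because $H\le f$.
\end{proof}

\section{From level sets to the boundary}

Keep $p$, $r$, $\Omega$ and $H$ as above. For $c<\max H$ let $Y_c=\{H=c\}$. Denote the length metrics of $Y_c$ and $\partial X$ by $|\cdot\,\cdot|_c$ and $|\cdot\,\cdot|_\partial$.

\begin{lem}\label{level}
For almost every $c<\max H$, each component of $Y_c$ has $\curv\ge\kappa$ in its length metric.
\end{lem}

\begin{proof}
By the theorems of Sard and Fubini, for almost every $c$ the set $N=P^{-1}(Y_c)$ is a closed smooth hypersurface, $c$ is a regular value of $H$, and $N\cap M_0$ is dense in $N$.

The hypersurface $N$ is a union of leaves. Curves in $Y_c$ lift to curves of the same length from any initial point, and these lifts stay in $N$. Hence the leaves are equidistant in each component of $N$, and their distances are given by $|\cdot\,\cdot|_c$. So $\F$ restricts to a SRF on $N$ with leaf space $Y_c$.

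Now $Y_c\cap X_0$ is a regular level set of a smooth concave function on the Riemannian manifold $X_0$, which has $\sec\ge\kappa$. Its second fundamental form is semidefinite, so by the Gauss equation it too has $\sec\ge\kappa$. The map $P\colon N\cap M_0\to Y_c\cap X_0$ is a Riemannian submersion. Thus $Y_c\cap X_0$ is an open subset of the principal part of $Y_c$, and it is dense by the choice of $c$. By continuity the whole principal part has $\sec\ge\kappa$, and Lemma \ref{principal} applies.
\end{proof}

The retractions $R_c$ extend to $1$-Lipschitz maps on $\overline\Omega\supset B(p,r)$. Since $H\to-\infty$ at the points of $\partial X\cap B(p,r)$, the extension maps these points into $Y_c$. Moreover, $R_c(x)\to x$ as $c\to-\infty$ for every $x\in\overline\Omega$. Indeed, any $z\in\Omega$ is eventually fixed by $R_c$, and then $\dist(R_c(x),x)\le2\dist(x,z)$.

Let $W=\{x\in\partial X: |px|_\partial<r/4\}$.

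\begin{lem}\label{limit}
If $x,y\in W$, then $|R_c(x)R_c(y)|_c\to|xy|_\partial$ as $c\to-\infty$.
\end{lem}

\begin{proof}
A shortest path in $\partial X$ from $x$ to $y$ has length less than $r/2$, so it stays in $B(p,r)$. Its image under $R_c$ lies in $Y_c$ and is no longer. Hence
\[
|R_c(x)R_c(y)|_c\le|xy|_\partial<r/2 .
\]

Conversely, let $c_j\to-\infty$, and let $\gamma_j$ be a shortest path in $Y_{c_j}$ from $R_{c_j}(x)$ to $R_{c_j}(y)$. A subsequence converges uniformly to a curve $\gamma$ from $x$ to $y$, whose length is at most the lower limit of the lengths of the $\gamma_j$. In particular $\gamma$ stays in $B(p,r)$. It misses $\Omega$, because $H$ is continuous on $\Omega$ and $H\circ\gamma_j=c_j\to-\infty$. So $\gamma$ lies in $\partial X$, and
\[
|xy|_\partial\le\liminf_{j\to\infty}|R_{c_j}(x)R_{c_j}(y)|_{c_j}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem A]
Take four distinct points of $W$, and let $c\to-\infty$ through values allowed by Lemma \ref{level}. The images of the four points under $R_c$ lie in one component of $Y_c$, at mutual distances less than $r/2$, so they satisfy \eqref{quad}. By Lemma \ref{limit}, the original points satisfy \eqref{quad} in the length metric of $\partial X$. Since $W$ is a neighborhood of the arbitrary point $p\in\partial X$, each component of $\partial X$ has $\curv\ge\kappa$.
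\end{proof}

\begin{rem}
For $\kappa>0$, a one-dimensional Alexandrov space is often required by convention to have diameter at most $\pi/\sqrt\kappa$. This affects Theorem A only when $\dim X=2$. The requirement is then met, because the boundary of any two-dimensional Alexandrov space with $\curv\ge\kappa>0$ has length at most $2\pi/\sqrt\kappa$ \cite[3.3.5]{Pe1}.
\end{rem}

\end{document}
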